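\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\al{{\alpha}}
\def\R{\mathbb R}
\def\ra{\rightarrow}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The fractional Muckenhoupt-Wheeden theorem]{A short proof of the fractional Muckenhoupt-Wheeden theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B35, 47G40}

\keywords{Riesz potentials, fractional maximal operators, two weight
inequalities, Christ-Kiselev lemma, Hardy operators.}

\begin{abstract}
Cruz-Uribe and Moen showed that when $p<q$, the two weight, weak and
strong $(p,q)$ norms of the Riesz potential are determined, up to
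constants, by norms of the fractional maximal operator. We give a
short, self-contained proof of their theorem. It uses no dyadic grids,
stopping cubes, covering lemmas or testing theorems. Its one tool is
the bisection argument of Christ and Kiselev, which reduces the Riesz
potential to Hardy operators and the maximal operator to operators of
rank one.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of a theorem that compares
the Riesz potential
$$I_\al f(x)=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\al}}\,dy,\qquad 0<\al<n,$$
with the fractional maximal operator
$$M_\al f(x)=\sup_{Q\ni x}|Q|^{\frac{\al}{n}-1}\int_Q|f(y)|\,dy .$$
We begin with the origin of the theorem and the ingredients of its
known proofs.

Muckenhoupt and Wheeden asked whether a two weight $L^p$ inequality for
the Hardy-Littlewood maximal operator, together with the formally dual
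inequality, forces the same bound for singular integrals. They also
asked whether the dual inequality alone forces a weak type bound. Both
answers are negative, by the work of Reguera and Scurry~\cite{RS} and
of Cruz-Uribe, Reznikov and Volberg~\cite{CRV}. For inequalities from
$L^p$ to $L^q$ with $p<q$, however, Cruz-Uribe, Martell and
P\'erez~\cite{CMP} showed that both answers are positive. Cruz-Uribe
and Moen~\cite[Theorem~1.1]{CM} then found that for the Riesz potential
the analogous conditions are necessary as well as sufficient.

\begin{theorem}\label{thm:main}
Let $0<\al<n$ and $1<p<q<\infty$. For all weights $u$ and $\sigma$,
\begin{equation}\label{eqn:weak}
\|I_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\ra L^{q,\infty}(u)}
\simeq \|M_\al(\,\cdot\,u)\|_{L^{q'}(u)\ra L^{p'}(\sigma)}
\end{equation}
and
\begin{multline}\label{eqn:strong}
\|I_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\ra L^{q}(u)}\\
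\simeq \|M_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\ra L^{q}(u)}
+\|M_\al(\,\cdot\,u)\|_{L^{q'}(u)\ra L^{p'}(\sigma)},
\end{multline}
with constants that depend only on $n$, $\al$, $p$ and $q$.
\end{theorem}

The hypothesis $p<q$ cannot be dropped: Tanaka~\cite{Tanaka}, who also
discusses the off-diagonal case, disproved the weak and strong type
statements for $p=q$.

The proof in~\cite{CM} rests on three earlier results. These are the
domination of $I_\al$ by finitely many dyadic potentials, the testing
theorem of Lacey, Sawyer and Uriarte-Tuero~\cite{LSU} for positive
dyadic operators, and Sawyer's testing theorem for
$M_\al$~\cite{Sawyer82}. Most of the work lies in the last two.
Hyt\"onen~\cite{Hytonen} and Treil~\cite{Treil} gave shorter proofs of
the local, strong type part of~\cite{LSU} using stopping cubes and the
Carleson embedding theorem; see also~\cite{CU}. That part does not
distinguish $p<q$ from $p=q$, so a separate argument is needed to reach
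the global testing conditions used in~\cite{CM}. One can instead start
from the weak type criterion of Gabidzashvili and
Kokilashvili~\cite{GK}, but then the strong type bound comes from
another theorem of Sawyer~\cite{Sawyer88}.

\bigskip

Our proof needs none of these results. It exploits $p<q$ at the
outset. Cut $\R^n$ by a coordinate hyperplane that halves the mass of
$f^p\sigma$. The pairs $(x,y)$ that lie on the same side contribute at
most the fraction $2^{1/q-1/p}<1$ of the operator norm, so they can be
absorbed. After one cut in each coordinate, $x$ and $y$ lie in opposite
orthants about a point $c$, and there
$|x-y|\geq\max(|x-c|,|y-c|)$. What remains of $I_\al$ is bounded by a
Hardy operator and its adjoint, and the Hardy operator is pointwise
bounded by a multiple of $M_\al$. The same cuts, applied to a
linearization of $M_\al$, leave an operator of rank one. This gives the
reverse inequality in~\eqref{eqn:weak}.

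The halving argument is due to Christ and Kiselev~\cite{CK}. Tao gave a
streamlined version in~\cite{Tao}, and Bulj and Kova\v{c}~\cite{BK}
iterated it in several parameters, with the same constant as in
Lemma~\ref{lemma:bisect} below. It is usually used to truncate an
operator already known to be bounded. What we add is the observation
that it localizes the kernels of $I_\al$ and $M_\al$ so strongly that
Theorem~\ref{thm:main} can be read off; we have not found this in the
literature. The closest related work we know is that of Yang, Yuan and
Zhang~\cite{YYZ} on matrix weights. Building on an idea of Lerner, they
use $p<q$ to split a dyadic grid into chains of cubes, which play a
role similar to that of our points $c$. Our comparison of the Hardy
operator with $M_\al$ is a continuous form of the key estimate
in~\cite{CMP,CM}, and weak type bounds for Hardy operators go back to
Andersen and Muckenhoupt~\cite{AM}.

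\bigskip

The paper has three more sections. Section~\ref{section:further} states
two by-products of the method. Section~\ref{section:main} contains the
whole proof of Theorem~\ref{thm:main} and can be read on its own. The
by-products are proved in Section~\ref{section:further-proofs}.

A weight is a measurable function that is non-negative and finite
almost everywhere. We write $du=u\,dx$ and $d\sigma=\sigma\,dx$; these
measures are $\sigma$-finite. Cubes are closed and axis-parallel. Norms
may be infinite, and $0\cdot\infty=0$. The constants implicit in
$\lesssim$ and $\simeq$ depend only on $n$, $\al$, $p$ and $q$. Since
our operators are positive, we only consider non-negative functions.

\section{Further two weight inequalities}
\label{section:further}

The method also recovers the known characterization of the strong type
inequality by tail conditions (see~\cite{GK,SW}). This is the
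continuous counterpart of the strong type testing theorem used
in~\cite{CM}. Define
$$[u,\sigma]_{p,q}=\sup_{c\in\R^n,\ r>0}\sigma\big(B(c,r)\big)^{\frac1{p'}}
\bigg(\int_{|x-c|\geq r}|x-c|^{(\al-n)q}\,du(x)\bigg)^{\frac1q}.$$

\begin{theorem}\label{thm:tails}
Let $0<\al<n$ and $1<p<q<\infty$. For all weights $u$ and $\sigma$,
$$\|I_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\ra L^{q}(u)}
\simeq [u,\sigma]_{p,q}+[\sigma,u]_{q',p'}.$$
\end{theorem}

The second by-product concerns the endpoint $\al=0$. Let $I_0$ be the
positive operator with kernel $|x-y|^{-n}$, and let $M_0$ be the
Hardy-Littlewood maximal operator.

\begin{theorem}\label{thm:zero}
Theorem~\textup{\ref{thm:main}} remains true when $\al=0$.
\end{theorem}

Since $I_0f=\infty$ almost everywhere on $\{f>0\}$, the norms here can
be finite only if $u\sigma=0$ almost everywhere. The maximal truncation
of a Calder\'on-Zygmund operator is pointwise bounded by a multiple of
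$I_0|f|$. Hence the estimates of~\cite{CMP} for these truncations
follow from the size of the kernel alone.

\section{Proof of Theorem \ref{thm:main}}
\label{section:main}

We first prove the bisection lemma for general positive kernels, and
then apply it twice. The exponents $1<p<q<\infty$ and the weights $u$,
$\sigma$ are fixed, and we set
$$\kappa=\big(1-2^{\frac1q-\frac1p}\big)^{-1}.$$

\subsection*{Bisection of positive kernels}

A kernel is a measurable function $K:\R^n\times\R^n\ra[0,\infty]$. Put
$$T_Kf(x)=\int K(x,y)f(y)\,d\sigma(y),\qquad
T_K^*g(y)=\int K(x,y)g(x)\,du(x),$$
and $\Lambda_K(f,g)=\int g\,T_Kf\,du=\int f\,T_K^*g\,d\sigma$. Let
$\|K\|$ be the supremum of $\Lambda_K(f,g)$ over all $f,g\geq0$ with
$\|f\|_{L^p(\sigma)}=\|g\|_{L^{q'}(u)}=1$. Let $\|K\|_w\leq\|K\|$ be the
same supremum with $g$ restricted to multiples of characteristic
functions. Both quantities are monotone and subadditive in $K$, and by
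monotone convergence both respect increasing limits. We have
\begin{gather}
\|K\|=\|T_K\|_{L^p(\sigma)\ra L^q(u)}
=\|T_K^*\|_{L^{q'}(u)\ra L^{p'}(\sigma)},\label{eqn:dual}\\
\|T_K\|_{L^p(\sigma)\ra L^{q,\infty}(u)}\leq\|K\|_w
\leq q'\,\|T_K\|_{L^p(\sigma)\ra L^{q,\infty}(u)}.\label{eqn:dual-weak}
\end{gather}
The first line is duality. For the second, use Chebyshev's inequality
on subsets of $\{T_Kf>\lambda\}$ of finite measure, and the standard
bound $\int_Eh\,du\leq q'\|h\|_{L^{q,\infty}(u)}u(E)^{1/q'}$.

\begin{lemma}\label{lemma:bisect}
Let $\phi,\psi:\R^n\ra\R^m$ be measurable. For $c\in\R^m$ let
$$S_c=\big\{(x,y):\ (\phi_j(x)-c_j)(\psi_j(y)-c_j)\leq0
\text{ for } 1\leq j\leq m\big\}.$$
Then every kernel $K$ satisfies
$$\|K\|\leq\kappa^m\sup_{c\in\R^m}\|K\chi_{S_c}\|,\qquad
\|K\|_w\leq\kappa^m\sup_{c\in\R^m}\|K\chi_{S_c}\|_w.$$
\end{lemma}

\begin{proof}
It is enough to treat $m=1$, since that case can be applied to each
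coordinate in turn. By monotone convergence we may assume that $K$ is
bounded and vanishes off a set $X\times Y$ with $u(X)$ and $\sigma(Y)$
finite. Then $\|K\|<\infty$.

Take $f,g\geq0$ with $\|f\|_{L^p(\sigma)}=\|g\|_{L^{q'}(u)}=1$. Let $c$
be a median of $\psi$ with respect to the probability measure
$f^p\,d\sigma$, and define
$$f_-=f\chi_{\{\psi<c\}},\quad f_+=f\chi_{\{\psi>c\}},\quad
g_-=g\chi_{\{\phi<c\}},\quad g_+=g\chi_{\{\phi>c\}}.$$
By the choice of $c$ and by H\"older's inequality,
$$\|f_\pm\|_{L^p(\sigma)}\leq2^{-\frac1p},\qquad
\|g_-\|_{L^{q'}(u)}+\|g_+\|_{L^{q'}(u)}\leq2^{\frac1q}.$$
If $(x,y)\notin S_c$, then $\phi(x)$ and $\psi(y)$ are both less than
$c$ or both greater than $c$. Therefore
\begin{align*}
\Lambda_K(f,g)&=\Lambda_{K\chi_{S_c}}(f,g)+\Lambda_K(f_-,g_-)+\Lambda_K(f_+,g_+)\\
&\leq\|K\chi_{S_c}\|+2^{\frac1q-\frac1p}\|K\|.
\end{align*}
Take the supremum over $f$ and $g$ and absorb the last term. If $g$ is
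a multiple of a characteristic function, then so are $g_\pm$, and the
same argument gives the bound for $\|K\|_w$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

Let $R(x,y)=|x-y|^{\al-n}$, so that $T_Rf=I_\al(f\sigma)$, and write
$$A=\|M_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\ra L^q(u)},\qquad
B=\|M_\al(\,\cdot\,u)\|_{L^{q'}(u)\ra L^{p'}(\sigma)}.$$
By \eqref{eqn:dual} and \eqref{eqn:dual-weak}, the theorem says that
$\|R\|\simeq A+B$ and $\|R\|_w\simeq B$.

\medskip

\emph{The upper bounds.} Apply Lemma~\ref{lemma:bisect} to $R$ with
$m=n$, $\phi(x)=x$ and $\psi(y)=y$. On $S_c$ each $c_j$ lies between
$x_j$ and $y_j$, so $|x-y|\geq\max(|x-c|,|y-c|)$. Hence
$R\chi_{S_c}\leq H_c+\widetilde H_c$, where
$$H_c(x,y)=|x-c|^{\al-n}\chi_{\{|y-c|\leq|x-c|\}},\qquad
\widetilde H_c(x,y)=H_c(y,x).$$
The lemma now gives
\begin{equation}\label{eqn:hardy}
\|R\|\leq\kappa^n\sup_c\big(\|H_c\|+\|\widetilde H_c\|\big),\qquad
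\|R\|_w\leq\kappa^n\sup_c\big(\|H_c\|_w+\|\widetilde H_c\|\big).
\end{equation}

Fix $c$. For $x\neq c$ let $Q(x)$ be the cube with center $c$ and side
length $2|x-c|$. It contains $x$ and every $y$ with $|y-c|\leq|x-c|$,
so
\begin{equation}\label{eqn:pointwise}
T_{H_c}f(x)\leq2^n|Q(x)|^{\frac\al n-1}\int_{Q(x)}f\,d\sigma
\leq2^nM_\al(f\sigma)(x).
\end{equation}
In the same way $T^*_{\widetilde H_c}g\leq2^nM_\al(gu)$. Thus
$\|H_c\|\leq2^nA$ and $\|\widetilde H_c\|\leq2^nB$, and
\eqref{eqn:hardy} yields $\|R\|\lesssim A+B$.

To get $\|R\|_w\lesssim B$ it remains to bound $\|H_c\|_w$. Let
$\|f\|_{L^p(\sigma)}=1$, and suppose that $x\neq c$ and
$T_{H_c}f(x)>\lambda>0$. If $E\subset Q(x)$ and $u(E)<\infty$, then
$M_\al(\chi_Eu)\geq|Q(x)|^{\frac\al n-1}u(E)$ on $Q(x)$. By the first
inequality in \eqref{eqn:pointwise} and H\"older's inequality,
$$\lambda\,u(E)\leq2^n\int_{Q(x)}f\,M_\al(\chi_Eu)\,d\sigma
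\leq2^nB\,u(E)^{\frac1{q'}}.$$
Letting $E$ increase to $Q(x)$, we find that
$u(Q(x))\leq(2^nB/\lambda)^q$. These cubes are concentric, so their
union obeys the same bound, and it covers
$\{T_{H_c}f>\lambda\}\setminus\{c\}$. By \eqref{eqn:dual-weak},
$\|H_c\|_w\leq2^nq'B$.

\medskip

\emph{The lower bounds.} For any cube $Q$,
\begin{equation}\label{eqn:cube}
|Q|^{\frac\al n-1}\lesssim R(x,y),\qquad x,y\in Q.
\end{equation}
Hence $M_\al(f\sigma)\lesssim T_Rf$ and $M_\al(gu)\lesssim T_R^*g$, and
\eqref{eqn:dual} gives $A+B\lesssim\|R\|$.

Finally we show that $B\lesssim\|R\|_w$. Suppose that each $y\in\R^n$
is assigned, measurably, a cube $Q_y=\prod_j[a_j(y),b_j(y)]$ containing
$y$, and let
$$L(x,y)=|Q_y|^{\frac\al n-1}\chi_{Q_y}(x).$$
It suffices to prove that $\|L\|\lesssim\|R\|_w$ for every such
assignment. Indeed, enumerate the cubes with rational vertices and fix
$g\geq 0$. Among the first $k$ cubes that contain $y$, let $Q_y$ be the
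first one that maximizes $|Q|^{\frac\al n-1}\int_Qg\,du$. Then $T_L^*g$
increases to $M_\al(gu)$ as $k\ra\infty$.

Apply Lemma~\ref{lemma:bisect} to $L$ with $m=2n$,
$$\phi(x)=(x,-x),\qquad\psi(y)=\big(b(y),-a(y)\big).$$
If we order vectors coordinatewise, then $x\in Q_y$ exactly when
$\phi(x)\leq\psi(y)$. So $L\chi_{S_c}$ is non-zero exactly when
$\phi(x)\leq c\leq\psi(y)$. In other words,
$$(L\chi_{S_c})(x,y)=\chi_P(x)\,h(y),$$
where $P=\{\phi\leq c\}$ and
$h(y)=|Q_y|^{\frac\al n-1}\chi_{\{\psi\geq c\}}(y)$. The norm of this
kernel is $u(P)^{1/q}\|h\|_{L^{p'}(\sigma)}$, and it is obtained by
taking $g$ to be a multiple of $\chi_P$ (or of $\chi_E$ with $E$
increasing to $P$, if $u(P)=\infty$). Together with \eqref{eqn:cube}
this gives
$$\|L\chi_{S_c}\|=\|L\chi_{S_c}\|_w\leq\|L\|_w\lesssim\|R\|_w.$$
By the lemma, $\|L\|\lesssim\kappa^{2n}\|R\|_w$, and the theorem is
proved. \qed

\begin{remark}
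The hypothesis $p<q$ enters only through the finiteness of $\kappa$.
The single inequality $B\lesssim\|R\|_w$ is also true when $p=q$, by
the argument in~\cite{CM} based on~\cite{Sawyer82}. That case is not
part of Theorem~\ref{thm:main}, and our proof does not cover it.
\end{remark}

\section{Tail conditions and the endpoint $\al=0$}
\label{section:further-proofs}

We keep the notation of the previous section.

\subsection*{Proof of Theorem~\ref{thm:tails}}

Fix $c\in\R^n$ and apply Lemma~\ref{lemma:bisect} to $H_c$ with $m=1$,
$\phi(x)=|x-c|$ and $\psi(y)=|y-c|$. The kernel $H_c\chi_{S_r}$
vanishes almost everywhere if $r\leq0$. For $r>0$ it equals
$$|x-c|^{\al-n}\chi_{\{|x-c|\geq r\}}\cdot\chi_{\{|y-c|\leq r\}}.$$
This is a function of $x$ times a function of $y$, and its norm is the
expression inside the supremum that defines $[u,\sigma]_{p,q}$. Hence
$\sup_c\|H_c\|\simeq[u,\sigma]_{p,q}$, and likewise
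$\sup_c\|\widetilde H_c\|\simeq[\sigma,u]_{q',p'}$. The upper bound for
$\|R\|$ now follows from \eqref{eqn:hardy}. For the lower bound, note
that $|x-y|\leq2\max(|x-c|,|y-c|)$, so $H_c$ and $\widetilde H_c$ are at
most $2^nR$. \qed

\subsection*{Proof of Theorem~\ref{thm:zero}}

No step in Section~\ref{section:main} uses $\al>0$, and all quantities
there are allowed to be infinite. The proof therefore applies unchanged
to $R(x,y)=|x-y|^{-n}$. \qed

\begin{thebibliography}{99}

\bibitem{AM}
K.~F. Andersen and B.~Muckenhoupt,
\emph{Weighted weak type Hardy inequalities with applications to
Hilbert transforms and maximal functions},
Studia Math. \textbf{72} (1982), 9--26.

\bibitem{BK}
A.~Bulj and V.~Kova\v{c},
\emph{Multi-parameter maximal Fourier restriction},
arXiv:2208.08111.

\bibitem{CK}
M.~Christ and A.~Kiselev,
\emph{Maximal functions associated to filtrations},
J. Funct. Anal. \textbf{179} (2001), 409--425.

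\bibitem{CU}
D.~Cruz-Uribe,
\emph{Two weight norm inequalities for fractional integral operators
and commutators}, arXiv:1412.4157.

\bibitem{CMP}
D.~Cruz-Uribe, J.~M. Martell and C.~P\'erez,
\emph{A note on the off-diagonal Muckenhoupt-Wheeden conjecture},
in Advanced Courses of Mathematical Analysis V, World Scientific, 2016.

\bibitem{CM}
D.~Cruz-Uribe and K.~Moen,
\emph{A fractional Muckenhoupt-Wheeden theorem and its consequences},
Integral Equations Operator Theory \textbf{76} (2013), 421--446;
arXiv:1303.3424.

\bibitem{CRV}
D.~Cruz-Uribe, A.~Reznikov and A.~Volberg,
\emph{Logarithmic bump conditions and the two-weight boundedness of
Calder\'on-Zygmund operators},
Adv. Math. \textbf{255} (2014), 706--729.

\bibitem{GK}
M.~Gabidzashvili and V.~Kokilashvili,
\emph{Two weight weak type inequalities for fractional type integrals},
preprint no.~45, Math. Inst. Czechoslovak Acad. Sci., Prague, 1989.

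\bibitem{Hytonen}
T.~Hyt\"onen,
\emph{The $A_2$ theorem: remarks and complements},
Contemp. Math. \textbf{612} (2014), 91--106.

\bibitem{LSU}
M.~T. Lacey, E.~T. Sawyer and I.~Uriarte-Tuero,
\emph{Two weight inequalities for discrete positive operators},
arXiv:0911.3437.

\bibitem{RS}
M.~C. Reguera and J.~Scurry,
\emph{On joint estimates for maximal functions and singular integrals
on weighted spaces},
Proc. Amer. Math. Soc. \textbf{141} (2013), 1705--1717.

\bibitem{Sawyer82}
E.~T. Sawyer,
\emph{A characterization of a two-weight norm inequality for maximal
operators}, Studia Math. \textbf{75} (1982), 1--11.

\bibitem{Sawyer88}
E.~T. Sawyer,
\emph{A characterization of two weight norm inequalities for fractional
and Poisson integrals},
Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{SW}
E.~T. Sawyer and R.~L. Wheeden,
\emph{Weighted inequalities for fractional integrals on Euclidean and
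homogeneous spaces}, Amer. J. Math. \textbf{114} (1992), 813--874.

\bibitem{Tanaka}
H.~Tanaka,
\emph{Muckenhoupt-Wheeden conjectures for fractional integral
operators}, RIMS K\^oky\^uroku \textbf{2041}.

\bibitem{Tao}
T.~Tao, \emph{Lecture notes 2 for 247A}, UCLA, 2006.

\bibitem{Treil}
S.~Treil,
\emph{A remark on two weight estimates for positive dyadic operators},
arXiv:1201.1455.

\bibitem{YYZ}
D.~Yang, W.~Yuan and M.~Zhang,
\emph{Sharp quantitative matrix-weighted bounds for fractional
integrals and Sobolev inequalities}, arXiv:2609.34403.

\end{thebibliography}

\end{document}
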